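# An elementary proof of Silvotti's theorem on critical points

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The subject of this note goes back to a question of Varchenko [14]. Take affine functions $f_1,\dots,f_{N-1}$ on $\mathbb C^n$ defining distinct hyperplanes, and let $Y$ be the complement of these hyperplanes. Each choice of complex exponents gives a multivalued function $\phi_\lambda=\prod f_I^{\lambda_I}$ on $Y$.

**Varchenko's conjecture.** *Suppose that the linear parts of the $f_I$ span the dual of $\mathbb C^n$. Then, for generic exponents, $\phi_\lambda$ has finitely many critical points, all of them are non-degenerate, and there are $(-1)^n\chi(Y)$ of them.*

Varchenko settled the case of real hyperplanes, and Orlik and Terao [12] the general case. Silvotti [13] then extended the count to the complement of any hypersurface in a projective manifold.

The proofs of this extension and its relatives known to us are of three kinds.

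- The standard proof identifies the number of critical points with the top Chern number of a logarithmic cotangent bundle [13, §3], [6]. It is short once one has the logarithmic Gauss–Bonnet formula [11], [13], which carries most of the work.
- Sheaf-theoretic proofs use the logarithmic de Rham and Koszul complexes [2], or characteristic cycles [4].
- Morse-theoretic proofs must deal with the failure of $\log|\phi_\lambda|$ to be proper. In [13, §5] this is done by passing to integral exponents and blowing up the indeterminacy locus. In [8] it is done by Palais–Smale theory.

We shall deduce the theorem directly from the classical Poincaré–Hopf theorem. The only calculation at infinity is that of a $2\times2$ determinant. No characteristic classes, sheaf cohomology, induction on the divisor or variation of the exponents are needed, and degenerate critical points cause no extra work.

Let $X$ be a smooth complex projective variety of dimension $n$, let $D\subset X$ be a hypersurface with irreducible components $D_1,\dots,D_N$, and put $Y=X-D$. The singularities of $D$ are arbitrary. Let $\phi_\lambda$ be a multivalued holomorphic function on $Y$, without zeros, whose branches differ by constant factors. We assume that it has *order* $\lambda_I\in\mathbb C$ along $D_I$. That is, near each smooth point of $D$ lying on $D_I$ we have $\phi_\lambda=f_I^{\lambda_I}h$, where $f_I$ is a reduced local equation of $D_I$ and $h$ is a holomorphic unit.

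The exceptional exponents are defined as in [13, Remark 1.3]. By Hironaka's theorem [5] there is a morphism $\sigma\colon\hat X\to X$ of smooth projective varieties which is an isomorphism over $Y$ and for which $\hat D=\sigma^{-1}(D)$ is a normal crossing divisor. Fix any such $\sigma$, let $\hat D_i$ be the components of $\hat D$, and write $\sigma^*D_I=\sum_i k_{iI}\hat D_i$. Put

$$
\hat\lambda_i=\sum_I k_{iI}\lambda_I,\qquad A=\Big\{\lambda \;\Big|\; \prod_i\hat\lambda_i=0\Big\}.
$$

The critical points of $\phi_\lambda$ are the zeros of the single-valued holomorphic form $d\log\phi_\lambda$. If a holomorphic form $\sum\varphi_j\,dz_j$ has an isolated zero at $p$, its *multiplicity* $m_p$ is the local topological degree of the map $(\varphi_1,\dots,\varphi_n)$ at $p$.

**Theorem 1.1** (Silvotti). *Let $\lambda\notin A$, and suppose that the critical points of $\phi_\lambda$ in $Y$ are isolated. Then they are finite in number, and*

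$$
\sum_p m_p=(-1)^n\chi(Y).
$$

*In particular, if all critical points are non-degenerate, there are exactly $(-1)^n\chi(Y)$ of them.*

**Remark 1.2.** This statement contains Theorem 1.2 of [13], together with Proposition 1.1 and Remark 1.4 of that paper, and has the same set $A$. It concerns one value of $\lambda$ at a time, so the dense open set of good exponents assumed there is not needed.

**Example 1.3.** The idea can be seen on $\mathbb P^1$ minus $N$ points. Near a puncture of order $a\neq0$, the principal part of $\operatorname{Re}d\log\phi_\lambda$ in polar coordinates is

$$
\operatorname{Re}a\,\frac{dr}{r}-\operatorname{Im}a\,d\theta .
$$

Multiplying all orders by a common constant does not move the critical points, so we may suppose that no order is real. The dual vector field then circulates around every puncture. Adding a radial field near the punctures cannot create a zero, and it can make the field point out of the sphere with $N$ small discs removed. Each simple zero is a saddle, so there are $N-2$ zeros, counted with multiplicity. The same argument will work in every dimension, including at the crossings of $\hat D$.

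**Remark 1.4.** Several ingredients are borrowed. That non-zero residues keep the zeros away from the divisor is the starting point of [13, §2], [1, §2] and [6]. Controlling the argument of a function along a boundary is the idea behind Milnor's fibration theorem [10, §4]. The closest precedent we know for Lemma 3.1 is due to Kohno and Pajitnov [7, §5]: for hyperplanes with positive exponents, they show that $\operatorname{Im}d\log\phi_\lambda$ has no zeros on a small level set of $|\phi_\lambda|$. The sign rule in 2.2 is classical [3, §1.2], as is the device of adjusting a vector field in a collar.

The contribution of this note is to rotate arbitrary complex orders off the real axis and to compare the resulting form with an exhaustion function independent of $\lambda$. We are not aware of an earlier proof of Theorem 1.1 along these lines.

## 2. Some preliminary facts

**2.1.** We use the following textbook result [9, §6, p. 35].

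**Poincaré–Hopf theorem.** *Let $\xi$ be a smooth vector field with isolated zeros on a compact manifold $M$, pointing outward at every point of $\partial M$. Then the sum of the indices of its zeros is $\chi(M)$.*

**2.2.** Let $\omega=\sum\varphi_j\,dz_j$ be holomorphic, with $z_j=x_j+\sqrt{-1}\,y_j$. Then

$$
\operatorname{Re}\omega=\sum_j\big(\operatorname{Re}\varphi_j\,dx_j-\operatorname{Im}\varphi_j\,dy_j\big).
$$

Thus $\omega$ and $\operatorname{Re}\omega$ have the same zeros, and the vector field dual to $\operatorname{Re}\omega$ in the Euclidean metric is $(\bar\varphi_1,\dots,\bar\varphi_n)$. Conjugation on $\mathbb C^n$ has real determinant $(-1)^n$. Hence this field has index $(-1)^nm_p$ at an isolated zero $p$.

For $\omega=d\log\phi_\lambda$, the matrix $J=(\partial\varphi_j/\partial z_k)$ at a critical point is the Hessian of $\phi_\lambda$ divided by $\phi_\lambda$. If the point is non-degenerate, the real Jacobian determinant $|\det J|^2$ is positive, so the point is isolated and $m_p=1$. The last assertion of Theorem 1.1 therefore follows from the first.

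**2.3.** Near any point of $X$, choose reduced local equations $f_I$ for the $D_I$. By hypothesis, the form

$$
d\log\phi_\lambda-\sum_I\lambda_I\,\frac{df_I}{f_I}
$$

is holomorphic away from the singular locus of $D$. That locus has codimension at least two in $X$, so the form extends holomorphically across it by Hartogs' theorem.

Now identify $Y$ with $\hat X-\hat D$. At a point $q\in\hat D$, take coordinates centred at $q$ in which $\hat D=\{z_1\cdots z_m=0\}$. Let $\hat D_{i(j)}$ be the component containing $\{z_j=0\}$. Each $f_I\circ\sigma$ is a unit times $\prod_j z_j^{k_{i(j)I}}$, and so near $q$

$$
d\log\phi_\lambda=\sum_{j=1}^m\hat\lambda_{i(j)}\,\frac{dz_j}{z_j}+(\text{a form holomorphic at }q). \tag{1}
$$

## 3. Poincaré–Hopf for the complement of a divisor (Proof of Theorem 1.1)

The finitely many numbers $\hat\lambda_i$ are non-zero, so there is a $c\in\mathbb C^*$ such that **no $c\hat\lambda_i$ is real**. Put

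$$
\omega=c\,d\log\phi_\lambda .
$$

The factor $c$ changes neither the zeros nor their multiplicities.

Let $s$ be a holomorphic section of the line bundle $[\hat D]$ with divisor $\hat D$. Choose any Hermitian metric on this bundle and put

$$
\rho=-\log\|s\| .
$$

Since $\hat X$ is compact, $\rho$ is an *exhaustion* of $Y$, that is, a smooth real function whose sublevel sets $\{\rho\le R\}$ are compact. Theorem 1.1 follows at once from the next two statements.

**Lemma 3.1.** *The real forms $\alpha=\operatorname{Re}\omega$ and $d\rho$ are linearly independent at every point outside a compact subset of $Y$.*

*Proof.* Fix $q\in\hat D$ and coordinates as in (1). Near $q$,

$$
\rho=-\sum_{j=1}^m\log|z_j|+(\text{a function smooth at }q). \tag{2}
$$

Write $z_1=re^{\sqrt{-1}\,\theta}$ and $a=c\hat\lambda_{i(1)}$. The vector fields

$$
u=r\,\partial_r=x_1\partial_{x_1}+y_1\partial_{y_1},\qquad v=\partial_\theta=x_1\partial_{y_1}-y_1\partial_{x_1}
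$$

are smooth near $q$ and vanish at $q$. So the smooth remainders in (1) and (2) contribute terms tending to zero when $\alpha$ and $d\rho$ are evaluated on $u$ and $v$. The terms with $j\ge2$ contribute nothing. Hence, as a point of $Y$ tends to $q$,

$$
\begin{pmatrix}\alpha(u)&\alpha(v)\\ d\rho(u)&d\rho(v)\end{pmatrix}
\longrightarrow
\begin{pmatrix}\operatorname{Re}a&-\operatorname{Im}a\\ -1&0\end{pmatrix}.
$$

The limit has determinant $-\operatorname{Im}a\ne0$. Thus $q$ has an open neighbourhood $U_q\subset\hat X$ such that $\alpha$ and $d\rho$ are independent throughout $U_q\cap Y$. The complement of $\bigcup_{q\in\hat D}U_q$ in $\hat X$ is the required compact set. ∎

**Proposition 3.2.** *Let $Y$ be a complex manifold of dimension $n$, let $\omega$ be a holomorphic 1-form on $Y$ with isolated zeros, and let $\rho$ be an exhaustion of $Y$. Suppose that $\alpha=\operatorname{Re}\omega$ and $d\rho$ are linearly independent at every point outside a compact set. Then $\omega$ has finitely many zeros, and $\sum_p m_p=(-1)^n\chi(Y)$.*

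*Proof.* Choose $R$ so that $\alpha$ and $d\rho$ are independent on $\{\rho\ge R\}$. In particular, neither form vanishes there. The zeros of $\omega$ are then a closed discrete subset of the compact set $\{\rho\le R\}$, so they are finite in number. Give $Y$ a Riemannian metric which is Euclidean in some holomorphic chart around each zero.

*Step 1.* The set $M=\{\rho\le R+1\}$ is a compact manifold with boundary $\{\rho=R+1\}$. Move each point $y\notin M$ along the field $-\nabla\rho/|\nabla\rho|^2$ for time $\rho(y)-R-1$. This is possible because $\rho$ decreases at unit speed and the path stays in the compact set $\{R+1\le\rho\le\rho(y)\}$. We obtain a deformation retraction of $Y$ onto $M$, whence $\chi(Y)=\chi(M)$.

*Step 2.* Since $\partial M$ is compact, there is a constant $C$ with $\langle\alpha,d\rho\rangle+C|d\rho|^2>0$ on $\partial M$. Take a smooth function $g\colon\mathbb R\to\mathbb R$ with $g=0$ on $(-\infty,R]$ and $g(R+1)=C$. Let $\xi$ be the vector field dual to

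$$
\alpha+g(\rho)\,d\rho .
$$

On $\partial M$ we have $d\rho(\xi)>0$, so $\xi$ points outward. On $\{\rho\ge R\}$ it has no zeros, because $\alpha$ and $d\rho$ are independent. On $\{\rho<R\}$ it is dual to $\alpha$, so by 2.2 its zeros are those of $\omega$, with indices $(-1)^nm_p$. The Poincaré–Hopf theorem gives

$$
(-1)^n\sum_p m_p=\chi(M)=\chi(Y).\qquad ∎
$$

This completes the proof of Theorem 1.1.

## 4. Variants

Neither of the following observations is needed for Theorem 1.1.

**4.1.** For hyperplanes, the independence of $\alpha$ and $d\rho$ can be checked by linear algebra. This proves Varchenko's conjecture without any resolution of singularities.

Let $F_1,\dots,F_N$ be linear forms on $\mathbb C^{n+1}$ defining distinct hyperplanes $D_I\subset\mathbb P^n$. Let $\sum\lambda_I=0$ and $\phi_\lambda=\prod F_I^{\lambda_I}$. An *edge* is a non-zero subspace $L\subset\mathbb C^{n+1}$ which is the intersection of one or more of the $\ker F_I$. Write $\lambda_L$ for the sum of those $\lambda_I$ for which $F_I$ vanishes on $L$.

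**Proposition 4.1.** *If $\lambda_L\ne0$ for every edge $L$, then $\phi_\lambda$ has finitely many critical points in $Y=\mathbb P^n-D$, and $\sum_p m_p=(-1)^n\chi(Y)$.*

*Proof.* After multiplying $\lambda$ by a constant, we may assume that no $\lambda_L$ is real. Put

$$
\alpha=\operatorname{Re}\sum_I\lambda_I\frac{dF_I}{F_I},\qquad \rho=N\log|x|-\sum_I\log|F_I(x)| .
$$

Both descend from $\mathbb C^{n+1}$ to $Y$, where $\rho$ is an exhaustion. Suppose that $\alpha\wedge d\rho$ vanishes along a sequence of points of $Y$ approaching $D$. Represent these points by unit vectors $x_k$, and compute in $\mathbb C^{n+1}$.

Let $\varepsilon_k=\min_I|F_I(x_k)|$, so that $\varepsilon_k\to0$. Passing to a subsequence, assume that each ratio $\varepsilon_k/|F_I(x_k)|$ converges. The set $S$ of indices for which the limit is positive is non-empty. Put $L=\bigcap_{I\in S}\ker F_I$, and let $v_k$ be the orthogonal projection of $x_k$ to $L^\perp$.

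The linear map $(F_I)_{I\in S}$ is injective on $L^\perp$, and $F_I(v_k)=F_I(x_k)=O(\varepsilon_k)$ for $I\in S$. Hence $|v_k|=O(\varepsilon_k)$. As $|x_k|=1$, this forces $L\neq0$, so $L$ is an edge.

If $F_I$ vanishes on $L$, then $F_I(v_k)/F_I(x_k)=1$. Let $\ell\ge1$ be the number of such indices. Every other index lies outside $S$, and for it this ratio tends to zero. Regarding $v_k$ as a tangent vector at $x_k$, we get for each $t\in\mathbb C$

$$
\alpha(tv_k)\to\operatorname{Re}(t\lambda_L),\qquad d\rho(tv_k)\to-\ell\operatorname{Re}t .
$$

Thus $(\alpha\wedge d\rho)(v_k,\sqrt{-1}\,v_k)\to-\ell\operatorname{Im}\lambda_L\ne0$, a contradiction.

So $\alpha$ and $d\rho$ are independent outside a compact set. The critical set is therefore a compact analytic subset of $\mathbb P^n-D_N\cong\mathbb C^n$, and hence finite. Proposition 3.2 now applies. ∎

To obtain the conjecture, let $F_I$ be the homogenization of $f_I$ for $I<N$, let $D_N$ be the hyperplane at infinity, and set $\lambda_N=-\sum_{I<N}\lambda_I$. By the spanning hypothesis, no edge lies in all $N$ hyperplanes. Each $\lambda_L$ is thus a non-zero linear form in $\lambda_1,\dots,\lambda_{N-1}$, and Proposition 4.1 applies to generic $\lambda$.

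Non-degeneracy follows by the usual argument (cf. [12, §4], [6]). The map

$$
\Psi\colon Y\times\mathbb C^{N-1}\to(\mathbb C^n)^*,\qquad \Psi(x,\lambda)=\sum_{I<N}\lambda_I\frac{df_I}{f_I(x)},
$$

is linear and surjective in $\lambda$, so $\Psi^{-1}(0)$ is a smooth variety. By generic smoothness, the regular values of its projection to $\mathbb C^{N-1}$ contain a dense Zariski open set. At a regular value $\lambda$, the matrix $\partial\Psi/\partial x$ is invertible at every critical point of $\phi_\lambda$, as required.

**4.2.** Return to the general setting and allow $\lambda\in A$. Let $\hat D(\lambda)$ be the union of the $\hat D_i$ with $\hat\lambda_i\ne0$. By (1), the form $d\log\phi_\lambda$ extends holomorphically to $\hat X-\hat D(\lambda)$. If the extended form has isolated zeros, Section 3 applies with $\hat D(\lambda)$ in place of $\hat D$ and gives

$$
\sum_{p\in\hat X-\hat D(\lambda)}m_p=(-1)^n\chi\big(\hat X-\hat D(\lambda)\big). \tag{3}
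$$

This is the variant in [13, §4.1], with one correction. The sum must include the zeros lying on $\hat D-\hat D(\lambda)$, although they are not points of $Y$.

**Example 4.2.** Let $D\subset\mathbb P^2$ be the normal crossing divisor formed by the conic $1+x^2+y^2=0$, the line $x=0$ and the line at infinity. Take $\phi_\lambda=(1+x^2+y^2)^a\,x^b$ with $a(2a+b)\ne0$. The critical equations on $Y$ are

$$
y=0,\qquad (2a+b)x^2+b=0 .
$$

For $b\ne0$ they have two non-degenerate solutions, in agreement with $\chi(Y)=2$. For $b=0$ they have no solution in $Y$, while the right side of (3) equals $1$. The zero counted by (3) is then the origin, which lies on the line $x=0$.
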